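\documentclass[12pt]{article}

\usepackage{latexsym,amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}
\newcommand{\cI}{{\cal I}}
\newcommand{\gl}{\lambda}

\begin{document}

\title{A short count of the independent sets in a regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P(\gl,G)$ be the sum of $\gl^{|I|}$ over the independent sets $I$ of a graph $G$. Galvin proved that if $G$ is $d$-regular with $N$ vertices and $\gl>0$ is fixed, then
$$
P(\gl,G)\leq (1+\gl)^{\frac{N}{2}}\,2^{\frac{N(1+o(1))}{2d}}
$$
as $d\rightarrow\infty$. We give a self-contained proof of a few lines, which needs no error term and in fact yields the sharp bound
$$
P(\gl,G)\leq \left(2(1+\gl)^d-1\right)^{\frac{N}{2d}}
$$
of Kahn, Galvin--Tetali and Zhao. We sort the independent sets by the first neighbor of a given vertex that they contain, average the resulting inequality, and integrate. This replaces the linear program in the proof of Davies, Jenssen, Perkins and Roberts by a geometric series.
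\end{abstract}

\section{Introduction}

Let $\cI(G)$ denote the family of independent sets of a finite simple graph $G$, the empty set included, and put
$$
P(\gl,G)=\sum_{I\in\cI(G)}\gl^{|I|},
$$
so that $i(G)=P(1,G)$ counts these sets. Throughout this note $G$ has $N\geq 1$ vertices and is regular of degree $d\geq 1$, and $\log$ means $\log_2$. We are concerned with upper bounds on $i(G)$ and $P(\gl,G)$.

Alon \cite{Alon} showed that $i(G)\leq 2^{(1+o(1))N/2}$ as $d\rightarrow\infty$, and suggested that disjoint unions of copies of $K_{d,d}$ are extremal, which would mean that
\begin{equation}\label{AlonKahn}
i(G)\leq \left(2^{d+1}-1\right)^{\frac{N}{2d}}.
\end{equation}
For bipartite $G$ this was proved by Kahn \cite{Kahn} using entropy, and extended to all weights $\gl>0$ by Galvin and Tetali \cite{GalvinTetali}. For general $G$, Galvin \cite{Galvin} obtained the following, whose case $\gl=1$ agrees with (\ref{AlonKahn}) to second order in the exponent.

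\begin{thm}\label{thm-Galvin}
To each $\gl>0$ there corresponds $C_\gl>0$ such that every $d$-regular graph $G$ on $N$ vertices satisfies
$$
P(\gl,G)\leq (1+\gl)^{\frac{N}{2}}\exp_2\left\{\frac{N}{2d}\left(1+C_\gl\sqrt{\frac{\log d}{d}}\right)\right\}.
$$
\end{thm}

His proof splits into cases according to the independence number, and draws on an entropy bound and on weighted versions of results of Alekseev and Sapozhenko. Soon afterwards Zhao \cite{Zhao} proved (\ref{AlonKahn}), together with its weighted form.

\begin{thm}\label{thm-sharp}
Every $d$-regular graph $G$ on $N$ vertices satisfies, for all $\gl>0$,
$$
P(\gl,G)\leq \left(2(1+\gl)^d-1\right)^{\frac{N}{2d}}.
$$
\end{thm}

Zhao's argument is an injection that reduces the problem to the bipartite case. That case still requires entropy or, as Lubetzky and Zhao \cite{LubetzkyZhao} showed, a generalized H\"older inequality. A longer, inductive proof that covers irregular graphs is due to Sah, Sawhney, Stoner and Zhao \cite{SSSZ}.

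A direct route was found by Davies, Jenssen, Perkins and Roberts \cite{DJPR}. They bound the logarithmic derivative of $P$ by examining the neighborhood of a random vertex, and then integrate. For triangle-free $G$ their bound follows from convexity. For general $G$ they set up a linear program with a variable for each graph on at most $d$ vertices, exhibit a dual solution, and verify it by comparing coefficients of polynomials. A streamlined version, presented in the survey \cite{ZhaoSurvey}, derives constraints on the distribution of the number of neighbors lying in a random independent set, and solves a smaller linear program.

\medskip

Here we prove Theorems \ref{thm-Galvin} and \ref{thm-sharp} from scratch, with no optimization problem to solve. We sort the independent sets by the first neighbor of a vertex $v$ that they contain. This gives one linear inequality (Lemma \ref{lem-first}) whose coefficients do not depend on the edges among the neighbors of $v$, so triangles need no attention. Its average is already the sharp bound on the logarithmic derivative.

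The plan of differentiating, averaging over a vertex and integrating is taken from \cite{DJPR}, and the differential inequality (\ref{diff}) below is Theorem 1 of that paper. The closest relative of Lemma \ref{lem-first} that we know is in recent work of Chang, Fang, Gao and Yang on hypergraphs \cite[Section 2]{CFGY}. They also split according to a first occupied member, there of the link of a vertex, and combine this with Harris's inequality, the Kruskal--Katona theorem and a criterion of Dughmi; for graphs they quote (\ref{AlonKahn}). Our contribution is only the shorter proof, in which a direct count and a random ordering do all the work.

\medskip

As in \cite{CGT,Galvin}, a bound on $P$ also controls the number $i_t(G)$ of independent sets of size $t$. If $t=\alpha N/2$ with $0<\alpha<1$, then taking $\gl=\alpha/(1-\alpha)$ in $i_t(G)\leq\gl^{-t}P(\gl,G)$ and using (\ref{clean}) below gives
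$$
i_t(G)\leq\exp_2\left\{\frac{N}{2}\left(H(\alpha)+\frac{1}{d}\right)\right\},
$$
where $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. This is the corresponding estimate of \cite{Galvin} without its error term.

\medskip

The one lemma is proved in Section \ref{sec-tools}, and both theorems are deduced from it in Section \ref{sec-proof}.

\section{Tools}\label{sec-tools}

For $\gl>0$, the {\em weight} of a family of vertex sets is the sum of $\gl^{|I|}$ over its members $I$. Abbreviate $P(\gl,G)$ to $P$, and let $w(v)$ be the weight of the independent sets that contain the vertex $v$. Each $I\in\cI(G)$ contributes to $|I|$ of these weights, so
\begin{equation}\label{sum}
\sum_{v\in V(G)}w(v)=\gl P',
\end{equation}
where the prime denotes differentiation in $\gl$.

\begin{lemma}\label{lem-first}
If $u_1,\ldots,u_d$ are the neighbors of $v$, listed in any order, then
$$
P\geq \frac{1+\gl}{\gl}\,w(v)+\sum_{i=1}^d\frac{w(u_i)}{(1+\gl)^{i-1}}.
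$$
\end{lemma}

\noindent {\em Proof}: Partition $\cI(G)$ into classes $\cI_0,\cI_1,\ldots,\cI_d$, where the sets in $\cI_0$ contain no neighbor of $v$, and for $i\geq 1$ the sets in $\cI_i$ contain $u_i$ but none of $u_1,\ldots,u_{i-1}$.

The class $\cI_0$ consists of the independent sets containing $v$, together with the same sets with $v$ removed. Its weight is therefore $(1+1/\gl)w(v)$.

For $i\geq 1$, every independent set containing $u_i$ is the disjoint union of a member of $\cI_i$ and a subset of $\{u_1,\ldots,u_{i-1}\}$. These subsets have total weight $(1+\gl)^{i-1}$, so $w(u_i)$ is at most $(1+\gl)^{i-1}$ times the weight of $\cI_i$. Adding the weights of the classes gives the lemma. \qed

\section{Proof of Theorems \ref{thm-Galvin} and \ref{thm-sharp}}\label{sec-proof}

Choose $v$ uniformly at random, and list its neighbors in a uniformly random order. Since $G$ is $d$-regular, $u_i$ equals any given vertex with probability $d\cdot\frac{1}{N}\cdot\frac{1}{d}=\frac{1}{N}$. By (\ref{sum}), each of $w(v),w(u_1),\ldots,w(u_d)$ therefore has mean $\gl P'/N$. Taking expectations in Lemma \ref{lem-first} and summing the geometric series,
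$$
P\geq\frac{\gl P'}{N}\left(\frac{1+\gl}{\gl}+\sum_{i=1}^d\frac{1}{(1+\gl)^{i-1}}\right)
=\frac{P'}{N}\cdot\frac{2(1+\gl)^d-1}{(1+\gl)^{d-1}}.
$$
With $K=2(1+\gl)^d-1$, this says that for every $\gl>0$
\begin{equation}\label{diff}
\frac{P'}{P}\leq\frac{N}{2d}\cdot\frac{K'}{K}.
\end{equation}
Both $P$ and $K$ equal $1$ at $\gl=0$, so integrating (\ref{diff}) from $0$ gives $P\leq K^{N/2d}$, which is Theorem \ref{thm-sharp}. Since $K<2(1+\gl)^d$, it follows that
\begin{equation}\label{clean}
P(\gl,G)\leq(1+\gl)^{\frac{N}{2}}\,2^{\frac{N}{2d}},
\end{equation}
and so Theorem \ref{thm-Galvin} holds with any choice of $C_\gl>0$. \qed

\end{document}
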